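\documentclass[12pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\whp}{with high probability}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Po}[1]{\mathrm{Po}\left(#1\right)}
\newcommand{\Bin}[2]{\mathrm{Bin}\left(#1,#2\right)}
\newcommand{\Pra}[1]{\Pr\left\{#1\right\}}
\newcommand{\Gn}[1]{G\left(n,#1\right)}
\newcommand{\Gnm}[1]{\mathcal{G}\left(n,m,#1\right)}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\begin{document}

\title{Threshold functions for the random intersection graph from a single random sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Rybarczyk's theorems on $k$-connectivity, perfect matchings and Hamilton cycles in the random intersection graph $\Gnm{p}$, where $m=n^{\alpha}$ and $\alpha>0$. We generate the graph by cutting a sequence of independent random vertices into blocks of Poisson length. Read in pairs, the sequence gives an Erd\H{o}s--R\'enyi subgraph. Read term by term, it gives a vertex of small degree.
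\end{abstract}

{\bfseries keywords:} random intersection graph, threshold functions, $k$-connectivity, perfect matching, Hamilton cycle, Poissonisation

\section{Introduction}

Let $\V$ be a set of $n$ vertices and $\W$ a set of $m$ features. Give each feature to each vertex with probability $p$, all $nm$ choices being independent, and join two vertices whenever they have a common feature. The result is the random intersection graph $\Gnm{p}$ of \cite{KSS,Singer}. As usual we take $m=n^{\alpha}$, rounded to an integer, with $\alpha>0$ constant.

The edges of $\Gnm{p}$ are dependent, unlike those of the Erd\H{o}s--R\'enyi graph $\Gn{\hat p}$. Its connectivity threshold was found by Singer \cite{Singer}. Rybarczyk \cite{R11} reproved that result and treated $k$-connectivity, perfect matchings and Hamilton cycles. Her proof has two separate halves. Above the threshold, $\Gnm{p}$ is compared with $\Gn{\hat p}$ through a chain of couplings, Chernoff bounds and a total variation estimate. Below it, a vertex of small degree comes from a long second moment computation if $\alpha>1$, and from \cite{Singer} if $\alpha\le1$.

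The closest later work is \cite{R17}, whose results are more general and, for $\alpha\le 1$, sharper. There the degrees are handled by a second coupling, with a coupon collector process, combined with the method of moments. Each feature draws vertices until it has a prescribed number of distinct ones, so the wasted draws must be estimated. Other proofs concern connectivity or $k$-connectivity rather than matchings or cycles. They pass through the uniform intersection model \cite{ZYG}, or estimate cuts and moments directly in more general models \cite{BL,Bloznelis}.

In this article we will obtain both halves from one construction. Each feature draws a \emph{Poisson} number of vertices \emph{with} replacement. This produces $\Gnm{p}$ exactly, and the draws are independent and uniform. Consecutive pairs of draws are therefore independent random edges, already present in the graph. Moreover, the numbers of times the vertices occur in these pairs are bounded, \whp, by independent Poisson variables. Thus we never estimate the joint distribution of two degrees, which is the longest part of \cite{R11}, and we need no correction for repeated draws. Apart from the classical thresholds in $\Gn{\hat p}$, on which \cite{R11} also relies, the only tools are the inequalities of Markov and Chebyshev.

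Several ingredients are borrowed. The idea of extracting $\lfloor s/2\rfloor$ random edges from a feature with $s$ vertices comes from \cite{R11}, as does, in essence, the way we count these edges. The coupon collector point of view and the separation of features by size appear in \cite{R17}. The description of $\Gn{\hat p}$ by a Poisson number of random edges was used in \cite{FSS}. Poissonisation itself is standard \cite[Chapter~5]{MU}, and replacing degrees by independent Poisson variables is the idea behind Poisson cloning \cite{Kim}. Our contribution is the exact construction which lets one sequence and one estimate serve for the whole proof.

Section~\ref{SecGnp} recalls the classical thresholds. In Section~\ref{SecResult} we state the theorem and reduce it to two lemmas. The construction is given in Section~\ref{SecSequence}, and the lemmas are proved in Section~\ref{SecProofs}.

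Asymptotic notation refers to $n\to\infty$, and $n$ is assumed to be large. An event holds \emph{\whp} if its probability tends to $1$. We write $\Po{\cdot}$ and $\Bin{\cdot}{\cdot}$ for the Poisson and binomial distributions, and $\delta(G)$ for the minimum degree of $G$. Given a sequence $\omega=\omega(n)$ and a constant integer $k\ge1$, we put
\[
\lambda_k=\ln n+(k-1)\ln\ln n+\omega .
\]

\section{Classical thresholds in $\Gn{\hat p}$}\label{SecGnp}

The following is the only result on random graphs that we use without proof.

\begin{thm}[Erd\H{o}s and R\'enyi \cite{ER61,ER66}; Koml\'os and Szemer\'edi \cite{KS}, Bollob\'as \cite{Bollobas}]\label{ThmGnp}
Let $k\ge1$ be constant and $\omega\to\infty$. Then {\whp} $\Gn{\lambda_k/n}$ is $k$-connected, $\Gn{\lambda_1/n}$ has a perfect matching (for even $n$), and $\Gn{\lambda_2/n}$ has a Hamilton cycle.
\end{thm}

\section{Result}\label{SecResult}

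The next statement contains all four main theorems of \cite{R11} (Theorems~5--8 in the arXiv version, whose numbering we follow).

\begin{thm}\label{ThmMain}
Let $\alpha>0$ and $k\ge1$ be constant, $m=n^{\alpha}$ and
\[
p_k=
\begin{cases}
\lambda_k/m&\text{for }\alpha\le1,\\
\sqrt{\lambda_k/(nm)}&\text{for }\alpha>1.
\end{cases}
\]
\begin{itemize}
\item[(i)] Let $\omega\to-\infty$. Then {\whp} $\Gnm{p_1}$ has an isolated vertex, so it is not $k$-connected and has neither a perfect matching nor a Hamilton cycle. If $\alpha>1$, then {\whp} $\Gnm{p_k}$ is not $k$-connected and $\Gnm{p_2}$ has no Hamilton cycle.
\item[(ii)] Let $\omega\to\infty$. Then {\whp} $\Gnm{p_k}$ is $k$-connected, $\Gnm{p_1}$ has a perfect matching (for even $n$), and $\Gnm{p_2}$ has a Hamilton cycle.
\end{itemize}
\end{thm}

\begin{proof}
The properties involved are increasing, that is, preserved by adding edges. Raising $p$ amounts to giving the vertices additional features, so it cannot lower the probability of such a property. We may therefore assume, here and in the lemmas, that $|\omega|\le\ln\ln n$. In Section~\ref{SecProofs} we will prove the following.

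\begin{lem}\label{LemDegree}
Let $\omega\to-\infty$. If $\alpha>1$ or $k=1$, then {\whp} $\delta(\Gnm{p_k})<k$.
\end{lem}

\begin{lem}\label{LemCoupling}
Let $\hat p=1-e^{-(\lambda_k-3)/n}$. The graphs $\Gn{\hat p}$ and $\Gnm{p_k}$ can be defined on one probability space so that {\whp} $\Gn{\hat p}\subseteq\Gnm{p_k}$.
\end{lem}

A $k$-connected graph has $\delta\ge k$ and a Hamiltonian graph has $\delta\ge2$, so Lemma~\ref{LemDegree} gives (i). In Lemma~\ref{LemCoupling} we have $n\hat p=\lambda_k-3+o(1)$. Hence (ii) follows from Theorem~\ref{ThmGnp}, applied with $\omega-3+o(1)$ in place of $\omega$.
\end{proof}

\section{An auxiliary random sequence}\label{SecSequence}

\subsection{Two standard facts}

\begin{fact}\label{FactSplit}
Make $\Po{\mu}$ independent uniform draws from a finite set $A$. Then the numbers of times the elements of $A$ are drawn are independent, each with distribution $\Po{\mu/|A|}$.
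\end{fact}

\begin{proof}
Given counts $(c_a)_{a\in A}$, with sum $c$, occur with probability
\[
e^{-\mu}\frac{\mu^c}{c!}\cdot\frac{c!}{\prod_a c_a!}\,|A|^{-c}
=\prod_{a\in A}e^{-\mu/|A|}\frac{(\mu/|A|)^{c_a}}{c_a!}.\qedhere
\]
\end{proof}

\begin{fact}\label{FactCheb}
If $X$ is Poisson or binomial and $\E X=O(n\ln n)$, then {\whp} $|X-\E X|\le n^{2/3}$.
\end{fact}

\begin{proof}
Use $\Var X\le\E X$ in Chebyshev's inequality.
\end{proof}

\subsection{The construction}\label{SubConstruction}

Let $\nu=-n\ln(1-p)$. Take the following random variables, all independent:
\begin{itemize}
\item a sequence $x_1,x_2,\ldots$ of uniformly random vertices;
\item for each $w\in\W$, a length $N_w$ with distribution $\Po{\nu}$ and a uniformly random spare vertex $y_w$.
\end{itemize}
Go through the features in a fixed order. Feature $w$ takes the next $2\lfloor N_w/2\rfloor$ unused terms of the sequence, and also $y_w$ if $N_w$ is odd. This list of $N_w$ vertices is the \emph{block} of $w$. Let $G$ be the graph on $\V$ in which two distinct vertices are adjacent if they occur in a common block.

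Given the lengths, the entries of all the blocks are independent and uniform. So the blocks are independent, and by Fact~\ref{FactSplit} the vertices occur in each block independently with probability $1-e^{-\nu/n}=p$. Thus \emph{$G$ has exactly the distribution of $\Gnm{p}$}.

Let $H_t$ be the graph on $\V$ with edges $x_1x_2,\,x_3x_4,\,\ldots,\,x_{2t-1}x_{2t}$, where loops and repetitions are ignored. Every block takes an even number of terms of the sequence, so no pair is split between two blocks. Therefore
\begin{equation}\label{EqInclusion}
H_M\subseteq G,\qquad\text{where}\quad M=\sum_{w\in\W}\lfloor N_w/2\rfloor .
\end{equation}

\subsection{The number of pairs}

Now let $p=p_k$, and write $\lambda=\lambda_k\sim\ln n$. We have $\nu=np(1+O(p))$ and $p=o(1/\ln n)$. If $\alpha>1$, then also $\nu\sim\sqrt{n\lambda/m}=o(1/\ln n)$. Hence
\begin{equation}\label{EqNu}
\begin{aligned}
m\nu&=n\lambda+o(n)&&\text{for }\alpha\le1,\\
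m\nu^2&=n\lambda+o(n)\quad\text{and}\quad m\nu^3=o(n)&&\text{for }\alpha>1.
\end{aligned}
\end{equation}
Call a block \emph{long} if its length is at least $3$, and let $R$ be the total length of the long blocks. Then
\begin{equation}\label{EqLong}
\E R\le\sum_{w\in\W}\E\,[N_w(N_w-1)(N_w-2)]=m\nu^3=o(n)\qquad\text{for }\alpha>1.
\end{equation}

\begin{lem}\label{LemCount}
With high probability $|2M-n\lambda|\le2n$.
\end{lem}

\begin{proof}
If $\alpha\le1$, then $2M$ differs by at most $m\le n$ from $\sum_w N_w$, which has distribution $\Po{m\nu}$. Apply \eqref{EqNu} and Fact~\ref{FactCheb}.

If $\alpha>1$, let $B$ be the number of blocks of length $2$. Then $2M$ differs from $2B$ by at most $R$, and {\whp} $R\le n$ by \eqref{EqLong} and Markov's inequality. The distribution of $B$ is $\Bin{m}{e^{-\nu}\nu^2/2}$, so $2\E B=m\nu^2+O(m\nu^3)=n\lambda+o(n)$. Apply Fact~\ref{FactCheb} again.
\end{proof}

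\section{Proof of Lemmas~\ref{LemDegree} and~\ref{LemCoupling}}\label{SecProofs}

In both proofs we stop the sequence at a Poisson time, independent of everything defined so far. We stop a little after $x_{2M}$ in the first proof and a little before it in the second.

\begin{proof}[Proof of Lemma~\ref{LemDegree}]
Let $\alpha\le1$ and $k=1$. By \eqref{EqNu}, each vertex independently has no features with probability $e^{-m\nu/n}=e^{-\omega+o(1)}/n$. Since $e^{-\omega}\to\infty$, {\whp} there is such a vertex, and it is isolated.

Let $\alpha>1$, and let $L$ have distribution $\Po{n(\lambda+3)}$. By Lemma~\ref{LemCount} and Fact~\ref{FactCheb}, {\whp} $2M\le L$. By Fact~\ref{FactSplit}, each vertex independently occurs exactly $k-1$ times among $x_1,\ldots,x_L$ with probability
\[
q=e^{-\lambda-3}\frac{(\lambda+3)^{k-1}}{(k-1)!}\sim\frac{e^{-\omega-3}}{(k-1)!\,n}.
\]
Here $(1-q)^n\to0$. So {\whp} some vertex occurs fewer than $k$ times among $x_1,\ldots,x_{2M}$, and hence fewer than $k$ times in the blocks of length $2$.

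Let $v$ be the vertex with the fewest occurrences in the blocks of length $2$, ties being broken by a fixed order on $\V$. We have just shown that {\whp} these blocks give $v$ fewer than $k$ neighbours. Condition on all the lengths and on the contents of the blocks of length $2$. This determines $v$ and $R$, while the $R$ entries of the long blocks remain uniform. Averaging and using \eqref{EqLong}, we get
\[
\Pra{v\text{ occurs in a long block}}\le\E R/n=o(1).
\]
Blocks of length at most $1$ create no edges, so {\whp} $v$ has degree less than $k$ in $G$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{LemCoupling}]
Let $T$ have distribution $\Po{n(\lambda-3)/2}$. Apply Fact~\ref{FactSplit} to the draws $(x_{2i-1},x_{2i})$, $i\le T$, from $\V\times\V$. Each ordered pair is drawn $\Po{(\lambda-3)/(2n)}$ times, independently of the others. An edge corresponds to two ordered pairs, so $H_T$ has the distribution of $\Gn{\hat p}$. By Lemma~\ref{LemCount} and Fact~\ref{FactCheb}, {\whp} $T\le M$, and then $H_T\subseteq H_M\subseteq G$ by \eqref{EqInclusion}.
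\end{proof}

The proof of Theorem~\ref{ThmMain} is now complete.

\begin{rem}
Lemma~3 of \cite{R11} also compares the two models away from the threshold. We did not need this, but it too follows from Section~\ref{SubConstruction}. Let $m=m(n)$ and $p=p(n)\in(0,1)$ be arbitrary. Since $\Pra{N_w\text{ is odd}}=(1-e^{-2\nu})/2$, we have
\[
\mu:=\E M=\tfrac12\,m\,g(\nu),\qquad
g(x):=x-\tfrac12(1-e^{-2x})\ge\max\{x-\tfrac12,\;x^2-\tfrac23x^3\}.
\]
We claim that \emph{an increasing property $\A$ which holds {\whp} in $G(n,1-e^{-2\mu/n^2})$ also holds {\whp} in $\Gnm{p}$.}

The map $j\mapsto\lfloor j/2\rfloor$ is $1$-Lipschitz on the integers, so it does not increase variance, and $\lfloor j/2\rfloor^2\le j(j-1)$ for $j\ge0$. Hence $\Var M\le m\min\{\nu,\nu^2\}\le6\mu$. Let $T$ be an independent $\Po{\mu}$ variable, so that $H_T$ is distributed as $G(n,1-e^{-2\mu/n^2})$. Fix $c>0$ and put $t=\max\{0,\lfloor\mu-c\sqrt\mu\rfloor\}$. Then
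\[
\Pra{T\le t}\Pra{H_t\notin\A}\le\Pra{H_T\notin\A}=o(1).
\]
The first factor is bounded away from $0$: it is at least $e^{-\mu}$, and for large $\mu$ the central limit theorem applies. Thus
\[
\Pra{G\notin\A}\le\Pra{H_t\notin\A}+\Pra{M<t}\le o(1)+6/c^2,
\]
and the claim follows because $c$ is arbitrary. Finally, $g$ is increasing and $\nu\ge np$, so
\[
\frac{2\mu}{n^2}\ge\max\left\{mp^2\Bigl(1-\frac{2np}{3}\Bigr),\;\frac{mp}{n}\Bigl(1-\frac1{2np}\Bigr)\right\}.
\]
Together with $1-e^{-x}\ge x-x^2/2$ for $x\ge0$, this gives both cases, $np\to0$ and $np\to\infty$, of that lemma.
\end{rem}

\end{document}
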